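\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Reflections and derived categories of rational conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

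\begin{abstract}
We give a short proof of the categorical rationality criterion of Bernardara and Bolognesi for standard conic bundles over minimal rational surfaces, and of their splitting theorem for the intermediate Jacobian over any rational surface. The splitting is read off the second Chern class of a Fourier--Mukai kernel. The semiorthogonal decompositions are obtained by reflecting the quadratic form of the conic bundle until its underlying vector bundle has no jumping lines.
\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal decompositions and intermediate Jacobians react in the same way when a threefold is blown up along a curve: the former acquire the derived category of the curve, the latter its Jacobian. It is natural to compare what they say about rationality, and conic bundles are a class of threefolds for which this can be done precisely.

Let $\pi:X\to S$ be a standard conic bundle over a rational surface, with discriminant curve $C$ and sheaf of even Clifford algebras $\kb_0$. By Kuznetsov \cite{Ku08}, the orthogonal of $\pi^*\Db(S)$ in $\Db(X)$ is the derived category $\Db(S,\kb_0)$ of coherent $\kb_0$-modules. By Shokurov \cite{Sh}, when $S$ is minimal the rationality of $X$ is decided by the intermediate Jacobian $J(X)$. Bernardara and Bolognesi \cite{BB} connected these two facts by the following theorems.

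\begin{theorem}\label{thm1}
Let $\pi:X\to S$ be a standard conic bundle over a rational surface. Assume that there are smooth projective curves $\Gamma_i$, fully faithful functors $\Psi_i:\Db(\Gamma_i)\to\Db(S,\kb_0)$ and exceptional objects $E_j$ giving a semiorthogonal decomposition
\begin{equation}\label{sod}
\Db(S,\kb_0)=\langle\Psi_1\Db(\Gamma_1),\ldots,\Psi_k\Db(\Gamma_k),E_1,\ldots,E_l\rangle,\qquad k,l\geq0.
\end{equation}
Then $J(X)\simeq\bigoplus_{i=1}^kJ(\Gamma_i)$ as principally polarized Abelian varieties.
\end{theorem}

A rational curve has trivial Jacobian and amounts to two exceptional objects. As in \cite{BB}, we can therefore normalize \eqref{sod} so that all the $\Gamma_i$ have positive genus.

\begin{theorem}\label{thm2}
Assume moreover that $S$ is minimal, and let $\Gamma_1,\ldots,\Gamma_k$ be smooth projective curves of positive genus. A decomposition \eqref{sod} exists if and only if $X$ is rational and $J(X)\simeq\bigoplus_{i=1}^kJ(\Gamma_i)$ as principally polarized Abelian varieties.
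\end{theorem}

The purpose of this paper is to give a simpler proof of both statements.

Theorem \ref{thm1} is proved in \cite{BB} through the Chow motive of $X$ and the incidence polarization of a Prym variety. More general results were later obtained with noncommutative motives by Bernardara and Tabuada \cite{BT}, and with the topological $K$-theory of categories by Perry \cite{Pe}; see also \cite{OR} for equivalences. As in \cite{OR,Pe}, we use that a fully faithful functor is an isometry on odd cohomology. We need no topological $K$-theory, because the isometry is given by a second Chern class and so is visibly integral.

The main simplification concerns the construction of \eqref{sod} when $X$ is rational, for which we know of no proof other than the original one. There the Artin--Mumford sequence reduces the problem to finding a model for each admissible double cover of $C$. The models come from several different sources: Panin's construction, plane sections of Kummer surfaces together with Verra's work on the Prym map, determinantal cubics, and the Recillas--Casnati construction and its degenerations. None of these is used here. We modify the given quadratic form instead, and prove the following.

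\begin{theorem}\label{thm3}
Let $\pi:X\to S$ be a standard conic bundle. Assume that $S=\PP^2$ and $\deg C\leq5$, or that $S=\FF_n$, $n\geq0$, and $C\cdot F\leq3$ for the fiber $F$ of a ruling. Then either $\Db(S,\kb_0)$ has a decomposition of the form \eqref{sod}, or $X$ is birational to a smooth cubic threefold.
\end{theorem}

The key point is Lemma \ref{reflection}. Let $V$ be the rank three bundle carrying the quadratic form. If $V$ is too unbalanced on a line or on a fiber, a reflection increases $\chi(V)$ without changing $\Db(S,\kb_0)$. Since $\chi(V)$ is bounded, we end up with a bundle whose splitting type is constant, and the equation of the conic bundle can then be written down. Singular and reducible discriminants need no separate treatment. Like \cite{BB}, we rely on Shokurov's theorem and on the general results of Orlov and Kuznetsov recalled below; no statement of \cite{BB} is used.

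Several of the ideas have precedents. Our reflections are an algebraic version of Sarkisov's elementary transformations \cite{Sa}, and are instances of Kuznetsov's spinor modifications \cite{Ku25}, which he introduced to simplify $\kb_0$ within its Morita class. Bounding and minimizing the second Chern class of an order is an idea of Artin and de Jong \cite{AdJ}, pursued for smooth quartic discriminants in \cite{CK}. The four models that we reach over $\PP^2$ are classical Fano threefolds. Chan and Ingalls \cite{CI} derive them from ramification data, and mutations for three of them are carried out in \cite{Ku25}. Our mutations are of the same kind as those in \cite{BB,Ku25}. What we add is the reduction procedure, which leads from an arbitrary conic bundle as in Theorem \ref{thm3} to its model.

Section \ref{sec-prel} collects general facts, and Section \ref{sec-forms} contains the reduction procedure. In Section \ref{sec-jac} we prove Theorem \ref{thm1} and deduce Theorem \ref{thm2} from Theorem \ref{thm3}. The latter is proved in Section \ref{sec-plane} for the plane and in Section \ref{sec-ruled} for Hirzebruch surfaces.

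\subsection*{Notations}
We work over $\CC$, and functors are exact and $\CC$-linear. The curves $\Gamma_i$ are connected. We write $\PP(V)$ for the bundle of lines in $V$, and omit pull-backs of divisors and cohomology classes. A conic bundle $\pi:X\to S$ is \emph{standard} if $X$ and $S$ are smooth and projective, $\pi$ is flat, and the preimage of every irreducible curve is irreducible. The minimal rational surfaces are $\PP^2$ and the $\FF_n$ with $n\neq1$.

\section{Preliminaries}\label{sec-prel}

\subsection{Mutations and blow-ups}
Let $X$ be smooth and projective. The \emph{complement} of a semiorthogonal sequence $(\cat A_1,\ldots,\cat A_m)$ of admissible subcategories of $\Db(X)$ is its right orthogonal. We write $\sim$ between sequences whose complements are equivalent. We use the following standard properties of mutations \cite{BK}.
\begin{itemize}
\item[(M1)] Up to equivalence, the complement is unchanged if the sequence is twisted by a line bundle, and
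$(\cat A_1,\ldots,\cat A_m)\sim(\cat A_2,\ldots,\cat A_m,\cat A_1\otimes\omega_X^{-1})$.
\item[(M2)] If the sequence is part of a semiorthogonal decomposition of $\Db(X)$, its complement has a semiorthogonal decomposition whose components are equivalent to the remaining ones, in any prescribed order.
\end{itemize}

We say that a category is \emph{decomposed by curves} if it has a semiorthogonal decomposition by derived categories of smooth projective curves and exceptional objects.

Recall Orlov's formulas \cite{Or93}. For a $\PP^r$-bundle $g:Y\to B$ with relative hyperplane class $H$, one has $\Db(Y)=\langle g^*\Db(B),\ldots,g^*\Db(B)(rH)\rangle$. For the blow-up $\varepsilon:X\to Y$ of a smooth variety along a smooth center $\Gamma$ of codimension two, one has $\Db(X)=\langle\Db(\Gamma),\varepsilon^*\Db(Y)\rangle$. In particular, a rational surface has a full exceptional sequence. We will recognize blow-ups as follows.

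\begin{lemma}\label{blowup}
Let $\varepsilon:X\to Y$ be a morphism from a smooth threefold to a projective scheme of pure dimension three. Assume that, locally over $Y$, $X$ is defined in $Y\times\PP^1$ by an equation $u_0y_0+u_1y_1=0$ with $u_0,u_1\in\ko_Y$. Then $Y$ is smooth and $\varepsilon$ is the blow-up of a smooth curve, possibly empty or disconnected.
\end{lemma}
\begin{proof}
The tangent spaces of $Y\times\PP^1$ at the points of $X$ have dimension at most four, and $\varepsilon$ is onto, so $Y$ is smooth. Where $u_0=u_1=0$, the smoothness of $X$ gives $y_0\,du_0+y_1\,du_1\neq0$ for all $(y_0:y_1)$. Hence $u_0,u_1$ cut out transversally a smooth curve, and our equation is that of its blow-up.
\end{proof}

\subsection{Quadric fibrations}
Let $g:Y\to B$ be a flat fibration in quadrics of dimension $r$ over a smooth base, with relative hyperplane class $H$ and even Clifford algebra $\kb_0$. Kuznetsov's formula \cite[Thm.~4.2]{Ku08} reads, after a twist,
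\begin{equation}\label{kuz}
\Db(Y)=\langle\Db(B,\kb_0),\ g^*\Db(B),\ldots,g^*\Db(B)((r-1)H)\rangle.
\end{equation}
If $B=\PP^1$, $r$ is even and the discriminant has only simple zeros, then $\Db(B,\kb_0)$ is the derived category of the smooth double cover of $\PP^1$ branched at these zeros \cite[Cor.~3.14]{Ku08}.

The condition on the discriminant holds whenever $Y$ is smooth. Indeed, write the equation as $\sum c_ix_i^2$ over a local ring of $\PP^1$ with parameter $t$. If $t^2$ divides $c_1$, or $t$ divides both $c_1$ and $c_2$, then $Y$ has a singular point where $t=0$ and $x_i=0$ for $i>2$. Thus, for a flat quadric surface fibration $g:Y\to\PP^1$ with $Y$ smooth, there is a smooth, possibly disconnected, curve $\Gamma$ such that
\begin{equation}\label{quadric}
\Db(Y)=\langle\Db(\Gamma),\ g^*\Db(\PP^1),\ g^*\Db(\PP^1)(H)\rangle.
\end{equation}

\section{Quadratic forms, reflections and conic bundles}\label{sec-forms}

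Let $S$ be a smooth projective surface with generic point $\eta$. By a \emph{form} we mean a rank three bundle $V$ on $S$ with a nowhere zero quadratic form $q:V\to L$, valued in a line bundle, whose zero locus $X\subset\PP(V)$ is smooth. Every standard conic bundle is given by a form; its discriminant $C=\{\det q=0\}$ is a nodal curve, and the fibers over the smooth points of $C$ are pairs of distinct lines \cite[\S3]{Pr}. If $\ko(-H)$ is the tautological subbundle on $\PP(V)$, then
\begin{equation}\label{classes}
C=3L-2c_1(V),\qquad K_X=K_S+L-c_1(V)-H.
\end{equation}
Replacing $(V,L)$ with $(V\otimes N,L\otimes N^2)$, for a line bundle $N$, affects neither $X$ nor the even Clifford algebra $\kb_0$. By \eqref{kuz}, $\Db(S,\kb_0)$ is the complement of $\pi^*\Db(S)$.

A form is \emph{anisotropic} if $q$ has no nontrivial zero on $V_\eta$, that is, if $\pi$ has no rational section. This is the case when $\pi$ is standard and $C\neq\emptyset$. Indeed, a rational section is defined at the general point of a component $D$ of $C$, and it avoids the singular points of the fibers because $X$ is smooth. It would thus select one of the two lines there, and $\pi^{-1}(D)$ would be reducible.

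\subsection{Reflecting a form along a curve}
For a smooth irreducible curve $R\subset S$ and a line subbundle $\ell\subset V|_R$ on which $q$ vanishes, set
$$\delta(\ell)=2\deg\ell-L\cdot R+R^2.$$

\begin{lemma}\label{reflection}
If $\delta(\ell)>0$, there is a form $V'\to L$ with the same generic fiber and the same discriminant as $V\to L$, with Morita equivalent even Clifford algebra, and such that $\chi(V')=\chi(V)+\delta(\ell)$.
\end{lemma}
\begin{proof}
We work on small open sets and trivialize $L$; the sheaves to be constructed do not depend on the trivialization. Put $b(x,y)=q(x+y)-q(x)-q(y)$, and let $\kb_0\oplus\kb_1$ be the full Clifford algebra, in which $x^2=q(x)$ for $x\in V$. Call a local section $v$ of $V$ \emph{adapted} if $q(v)$ generates the ideal of $R$ and $v|_R$ generates $\ell$. Away from $R$, this just means that $q(v)$ is invertible.

\emph{Adapted sections exist near every point $s$.} For $s\notin R$ this holds because $q$ is nowhere zero. For $s\in R$, let $t$ be an equation of $R$ and let $v$ lift a generator of $\ell$. Then $q(v)=tu$ for some function $u$, and
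\begin{equation}\label{lift}
q(v+ty)=t\,\bigl(u+b(v,y)+t\,q(y)\bigr)\qquad\text{for all }y\in V.
\end{equation}
So some $v+ty$ is adapted, unless $u$ and $b(v,-)$ both vanish at $s$. But in that case $X$ would be singular at the point $[v(s)]$.

\emph{The new form.} For $v$ adapted, consider the reflection of $V_\eta$
$$r_v(x)=x-\frac{b(v,x)}{q(v)}\,v=-vxv^{-1},$$
and set
$$V'=r_v(V)\subset V_\eta,\qquad M=v\,\kb_1\subset\kb_0.$$
Any other adapted section is locally $v_1=cv+q(v)y$, with $c\in\ko_S$ and $y\in V$. Then $g=v^{-1}v_1=c+vy$ lies in $\kb_0$, and by symmetry so does $g^{-1}$. Hence $g\kb_1=\kb_1$. Moreover conjugation by $g$ preserves $\kb_1$ and $V_\eta$, hence their intersection $V$. So $M$ and $V'$ are independent of $v$, and are defined on all of $S$.

Since $r_v$ is an isometry, $(V',q)$ is locally isomorphic to $(V,q)$. It is therefore a form with the same discriminant, and its even Clifford algebra is locally $\kb_0'=v\kb_0v^{-1}$. Choose locally $w\in V$ with $q(w)$ invertible, so that $\kb_1=w\kb_0=\kb_0w$. We see that $M=vw\kb_0$ is a locally free right $\kb_0$-module of rank one, with endomorphism algebra $\kb_0'$ acting by left multiplication. This is the Morita equivalence.

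\emph{The Euler characteristic.} Let $I\subset\ko_R$ be the ideal locally generated by the functions $b(v,x)|_R$, for $x\in V$. If $I=0$, then by \eqref{lift} the class of $q(v)$ modulo $t^2$ depends only on $v|_R$. It defines an isomorphism $\ell^{\otimes2}\simeq L(-R)|_R$, contradicting $\delta(\ell)>0$. So $I$ is a line bundle on $R$. The formula for $r_v$ shows that $V+V'=V+b(v,V)\,v/t$. As $r_v$ is an involution, it also shows that $x\in V$ lies in $V'$ if and only if $b(v,x)|_R=0$. Therefore
$$(V+V')/V\simeq I\otimes\ell(R),\qquad (V+V')/V'\simeq V/(V\cap V')\simeq I\otimes\ell^{-1}\otimes L.$$
The difference of the degrees of these two line bundles on $R$ is $\delta(\ell)$.
\end{proof}

\subsection{Reduced forms and their splitting types}

\begin{definition}
A form is \emph{reduced} if it is anisotropic and $\delta(\ell)\leq0$ for all $R$ and $\ell$ as above.
\end{definition}

\begin{proposition}\label{reduction}
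Every anisotropic form becomes reduced after finitely many applications of Lemma \ref{reflection}.
\end{proposition}
\begin{proof}
The map $q:H^0(V)\to H^0(L)$ is a system of $h^0(L)$ homogeneous equations with no nontrivial solution, so $h^0(V)\leq h^0(L)$. The inverse of the matrix of $q$ defines an anisotropic quadratic form $V^\vee\to L^{-1}(C)$, so the same argument applies to $V^\vee\otimes\omega_S$. By Serre duality,
$$\chi(V)\leq h^0(V)+h^0(V^\vee\otimes\omega_S)\leq h^0(L)+h^0\bigl(L^{-1}(C+2K_S)\bigr).$$
Each step increases $\chi(V)$ and preserves $L$, $C$ and anisotropy.
\end{proof}

\begin{corollary}\label{types}
Consider a reduced form with $S$ and $C$ as in Theorem \ref{thm3}. Let $R$ run over all lines if $S=\PP^2$, and over all fibers of the ruling if $S=\FF_n$. Put $d=C\cdot R$, and twist $V$ so that $L\cdot R\in\{0,1\}$. Then one column of the following table holds for every $R$.
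$$\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{S=\PP^2}&\multicolumn{3}{c}{S=\FF_n}\\ \hline
d&3&4&5&0&2&3\\
L\cdot R&1&0&1&0&0&1\\
V|_R&\ko^3&\ko\oplus\ko(-1)^2&\ko^2\oplus\ko(-1)&\ko^3&\ko^2\oplus\ko(-1)&\ko^3
\end{array}$$
\end{corollary}
\begin{proof}
Write $V|_R=\bigoplus\ko(a_i)$ and $d_i=L\cdot R-2a_i$, with $d_1\leq d_2\leq d_3$. The $d_i$ have the same parity, and their sum is $d$ by \eqref{classes}. The restriction of $q$ to $\ko(a_i)$ is a section of $\ko(d_i)$. If $d_1<0$, then $\ko(a_1)$ is isotropic with $\delta=R^2-d_1>0$. Hence $d_1\geq0$. On $\FF_n$ this leaves the triples $(0,0,0)$, $(0,0,2)$ and $(1,1,1)$.

On $\PP^2$ we also have $d_2>0$. Otherwise $q$ has constant coefficients on $\ko(a_1)\oplus\ko(a_2)$, which then contains an isotropic copy of $\ko(a_1)$, with $\delta=R^2=1$. This leaves $(1,1,1)$, $(0,2,2)$ and $(1,1,3)$.
\end{proof}

If $C=\emptyset$, Theorem \ref{thm3} is immediate: $\kb_0$ is an Azumaya algebra and a rational surface has trivial Brauer group, so $\Db(S,\kb_0)\simeq\Db(S)$. Otherwise Proposition \ref{reduction} applies, and it preserves $C$, the category $\Db(S,\kb_0)$ and the birational class of $X$. \emph{It thus suffices to prove the conclusion of Theorem \ref{thm3} for the reduced forms of Corollary \ref{types}.}

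\section{Splitting the intermediate Jacobian}\label{sec-jac}

Recall that a fully faithful functor between derived categories of smooth projective varieties has a Fourier--Mukai kernel, unique up to isomorphism \cite[Thm.~5.14]{Hu}. A kernel inducing the zero functor is zero, as one sees on skyscraper sheaves. A kernel $\ke$ acts on rational cohomology through the class $\ch(\ke)\sqrt{{\rm Td}}$. This action preserves the parity of degrees and is compatible with the composition $\circ$ of kernels \cite[\S5.2]{Hu}.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{sod}, \eqref{kuz} and the rationality of $S$, we have
$$\Db(X)=\langle\Db(Y_1),\ldots,\Db(Y_m)\rangle,$$
where $Y_i=\Gamma_i$ for $i\leq k$ and $Y_i$ is a point for $i>k$. Let $\ke_i\in\Db(Y_i\times X)$ be the kernel of the $i$-th embedding. Its right adjoint has kernel $\kf_i=\ke_i^\vee\otimes\omega_{Y_i}[\dim Y_i]$, and
\begin{equation}\label{kernels}
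\kf_i\circ\ke_i\simeq\ko_\Delta,\qquad \kf_i\circ\ke_j=0\quad\text{for }i>j.
\end{equation}
Since $H^1(\ko_X)=H^1(\ko_S)=0$, the odd rational cohomology of $X$ is $H^3(X,\QQ)$.

\emph{Integrality.} For $i\leq k$, let $\gamma_i$ be the K\"unneth component of $\ch_2(\ke_i)=\frac12c_1^2-c_2$ in $H^1(\Gamma_i)\otimes H^3(X)$. As $H^1(X)=0$, the class $c_1$ lies in $H^2(\Gamma_i)\oplus H^2(X)$, and $c_1^2$ does not contribute. So $\gamma_i$ is a component of $-c_2(\ke_i)$: it is integral, of type $(2,2)$. Even classes of positive degree annihilate $H^1(\Gamma_i)$ and $H^3(X)$, and $\ch_2$ is invariant under duality. The actions of $\ke_i$ and $\kf_i$ on odd cohomology are therefore
$$\varphi_i(\alpha)=p_{X*}(\gamma_i\cup\alpha),\qquad\psi_i(\beta)=-p_{\Gamma_i*}(\gamma_i\cup\beta),$$
the sign being due to the shift. We get a morphism of Hodge structures
$$\varphi=\sum\varphi_i:\ \bigoplus_{i=1}^kH^1(\Gamma_i,\ZZ)(-1)\longrightarrow H^3(X,\ZZ)/\text{torsion}.$$

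\emph{Isometry.} By the projection formula and \eqref{kernels}, for $i\geq j$ we have
$$\int_X\varphi_i(\alpha)\cup\varphi_j(\alpha')=-\int_{\Gamma_i}\alpha\cup\psi_i\varphi_j(\alpha')=
\begin{cases}-\int_{\Gamma_i}\alpha\cup\alpha'&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}$$
By skew-symmetry the integral also vanishes for $i<j$. The Hodge--Riemann signs on $H^{1,0}$ and $H^{2,1}$ are opposite, so $\varphi$ preserves the polarizations.

\emph{Surjectivity.} The functor $\ke_i\circ-:\Db(X\times Y_i)\to\Db(X\times X)$ has right adjoint $\kf_i\circ-$. By \eqref{kernels}, these functors are fully faithful with semiorthogonal images. The images generate, because a kernel $\kg$ with $\kf_i\circ\kg=0$ for all $i$ induces the zero functor on $\Db(X)$. So $[\ko_\Delta]=\sum[\ke_i\circ\kg_i]$ in $K_0(X\times X)$, for suitable kernels $\kg_i$. Letting both sides act on $H^3(X,\QQ)$, we see that $\varphi\otimes\QQ$ is onto.

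Thus $\varphi$ is an isometric embedding, of finite index, of a unimodular lattice in an integral lattice. It is then an isomorphism of polarized Hodge structures, which is the claim.
\end{proof}

To pass to rationality, we use Shokurov's theorem in the following form.

\begin{theorem}[{\cite[\S10]{Sh}; see also \cite[\S9]{Pr}}]\label{shokurov}
A standard conic bundle $X$ over a minimal rational surface is rational if and only if $J(X)$ is a direct sum of Jacobians of curves, as a principally polarized Abelian variety. In this case $|2K_S+C|=\emptyset$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}, granting Theorem \ref{thm3}]
If \eqref{sod} exists, apply Theorems \ref{thm1} and \ref{shokurov}.

Conversely, let $X$ be rational. The condition $|2K_S+C|=\emptyset$ gives the hypothesis of Theorem \ref{thm3}. This is clear on $\PP^2$ and $\FF_0$. On $\FF_n$ with $n\geq2$, let $\Sigma$ be the negative section, and suppose that $C$ has class $a\Sigma+cF$ with $a\geq4$. If $\Sigma\not\subset C$, then $C\cdot\Sigma\geq0$. If $\Sigma\subset C$, the lines in the fibers over $\Sigma\simeq\PP^1$ form an irreducible double cover, branched only at nodes of $C$, so $(C-\Sigma)\cdot\Sigma\geq2$. Either way $c\geq3n+2\geq2n+4$, and $2K_S+C=(a-4)\Sigma+(c-2n-4)F$ would be effective.

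A smooth cubic threefold is not rational \cite{CG}, so Theorem \ref{thm3} yields a decomposition by exceptional objects and by some curves $\Gamma_j'$ of positive genus. By Theorem \ref{thm1}, $\bigoplus J(\Gamma_j')\simeq J(X)\simeq\bigoplus J(\Gamma_i)$. Jacobians are indecomposable as principally polarized Abelian varieties, and the decomposition into indecomposable factors is unique \cite[\S3]{CG}. By the Torelli theorem the $\Gamma_j'$ are the $\Gamma_i$ up to order, and we conclude by (M2).
\end{proof}

\section{Reduced conic bundles over the plane}\label{sec-plane}

Let $S=\PP^2$, let $h$ be the class of a line, and let $(V,q)$ be as in Corollary \ref{types}. The category $\Db(S,\kb_0)$ is the complement of $(\ko(-h),\ko,\ko(h))$. The next lemma, a special case of the classification of uniform bundles \cite{El}, identifies $V$. We write $T$ and $\Omega$ for the tangent and cotangent bundles of the plane.

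\begin{lemma}\label{uniform}
Let $U$ be a rank three bundle on $\PP^2$. If $U$ is trivial on every line, then it is trivial. If it restricts to $\ko^2\oplus\ko(1)$ on every line, then it is $\ko^2\oplus\ko(1)$ or $\ko\oplus T(-1)$.
\end{lemma}
\begin{proof}
For each line $R$ we have $h^1(U(-1)|_R)=0$ and $h^0(U(-1)|_R)\leq1$. Multiplication by the equation of $R$ thus maps $H^1(U(-2))$ onto $H^1(U(-1))$, with kernel of dimension at most one. On the dual plane, we get a surjection
$$H^1(U(-2))\otimes\ko(-1)\longrightarrow H^1(U(-1))\otimes\ko$$
whose kernel is zero or a line bundle. Line bundles on a plane have no $H^1$, so the surjection splits, and this forces $H^1(U(-1))=0$. Hence $H^0(U)\to H^0(U|_R)$ is onto for all $R$, and $U$ is globally generated. A globally generated bundle with $c_1=0$ is trivial, which settles the first case.

In the second case, a section of $U(-1)$ with a zero vanishes on every line through that zero, hence identically. So if $H^0(U(-1))\neq0$, then $U$ has a subbundle $\ko(1)$, the quotient is trivial, and $U=\ko^2\oplus\ko(1)$. Otherwise $h^0(U)=h^0(U|_R)=4$, and $U$ is the cokernel of a nowhere zero map $\ko(-1)\to\ko^4$, that is, $U=\ko\oplus T(-1)$.
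\end{proof}

\subsection{Discriminant of degree five}
Here $L=\ko(1)$, and Lemma \ref{uniform} applied to $V^\vee$ leaves two possibilities.

If $V=\ko^2\oplus\ko(-1)$, then
$$q=\sum_{i,j=0}^1A_{ij}(y)x_ix_j+\sum_{i=0}^1B_i(y)x_iz+G(y)z^2,$$
where $A_{ij}$, $B_i$, $G$ have degrees $1$, $2$, $3$ in the coordinates $y$ of $\PP^2$. Setting $z=1$, we obtain a cubic in the space $\PP^4$ with coordinates $(x:y)$. Outside the line $y=0$ it is isomorphic to an open subset of $X$. A singular point $(x:0)$ would satisfy $\sum A_{ij}x_ix_j\equiv0$, against anisotropy. So $X$ is birational to a smooth cubic threefold.

If $V=\ko\oplus\Omega(1)=\ker(\ko^4\to\ko(1))$, then $\PP(V)$ is a divisor of class $H+h$ in $\PP^3\times\PP^2$. Since $H^1(\PP^3\times\PP^2,\ko(H))=0$, the equation of $X$ extends to a section of $\ko(2H+h)$ on the product. Thus $X$ is defined by two equations linear in $y$. They cannot both vanish identically over a point of $\PP^3$, since $\pi$ has no section. Locally over $\PP^3$ we can therefore use one of them to eliminate a coordinate, and Lemma \ref{blowup} shows that $X$ is the blow-up of $\PP^3$ along a smooth curve $\Gamma$. Hence
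$$\Db(X)=\langle\Db(\Gamma),\ko(-2H),\ko(-H),\ko,\ko(H)\rangle.$$
By \eqref{classes} we have $K_X=-H-h$, and (M1) gives
\begin{align*}
(\ko(-h),\ko,\ko(h))&\sim(\ko,\ko(h),\ko(H)),\\
(\ko(-H),\ko,\ko(H))&\sim(\ko,\ko(H),\ko(h)).
\end{align*}
The two sequences on the right consist of the same objects, so they have the same complement. Therefore $\Db(S,\kb_0)\simeq\langle\Db(\Gamma),\ko(-2H)\rangle$.

\subsection{Discriminant of degree three or four}
If $d=3$, then $V=\ko^3$ and $L=\ko(1)$, so $X\subset\PP^2\times S$ is a divisor of class $2H+h$. By anisotropy, the first projection makes $X$ a $\PP^1$-bundle, with relative hyperplane class $h$. Setting $f=H$, we have $K_X=-2h-f$ and
\begin{equation}\label{cubic}
\Db(X)=\langle\ko(-f),\ko,\ko(f),\ko(h+f),\ko(h+2f),\ko(h+3f)\rangle.
\end{equation}

If $d=4$, then $L=\ko$. Since $T(-2)\simeq\Omega(1)$, Lemma \ref{uniform} applied to $V(1)$ shows that $V$ is $\ko(-1)\oplus\Omega(1)$ or $\ko\oplus\ko(-1)^2$. The first case does not occur. Indeed, the fiber of $\Omega(1)$ at a point is the plane of linear forms vanishing there, and it contains an isotropic vector $\lambda\neq0$. On the line $R=\{\lambda=0\}$, this vector spans a trivial subbundle $\ell\subset\Omega(1)|_R$. The function $q(\lambda)$ is constant on $R$, hence zero, and $\delta(\ell)=1$.

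So $V=\ko\oplus\ko(-1)^2$. By anisotropy $q$ is a nonzero constant on $\ko$. Completing the square, the equation of $X$ becomes
$$z^2=Q(x_0,x_1;y_0,y_1,y_2),$$
with $Q$ of bidegree $(2,2)$. The sections $x_0,x_1$ of $\ko(f)$, where now $f=H-h$, define a flat quadric surface fibration $X\to\PP^1$ with relative hyperplane class $h$. Again $K_X=-2h-f$, and \eqref{quadric} gives
\begin{equation}\label{quartic}
\Db(X)=\langle\Db(\Gamma),\ko,\ko(f),\ko(h+f),\ko(h+2f)\rangle.
\end{equation}

In both cases, two rotations and a twist as in (M1) yield
$$(\ko(-h),\ko,\ko(h))\sim(\ko(h),\ko(h+f),\ko(2h+f))\sim(\ko,\ko(f),\ko(h+f)).$$
The last sequence is part of \eqref{cubic}, respectively of \eqref{quartic}. By (M2), $\Db(S,\kb_0)$ is decomposed by curves. This proves Theorem \ref{thm3} over the plane.

\section{Reduced conic bundles over Hirzebruch surfaces}\label{sec-ruled}

Let $p:S=\FF_n\to\PP^1$ be the ruling, let $h$ be a relative hyperplane class, and let $(V,q)$ be as in Corollary \ref{types}. On every fiber, $V^\vee$ is globally generated and has no $H^1$. So $W=(p_*V^\vee)^\vee$ is a vector bundle and $V$ is a subbundle of $p^*W$. We obtain
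$$X\subset\PP(V)\subset\PP(W)\times_{\PP^1}S,$$
and $H$ is pulled back from $\PP(W)$.

If $d=0$, then $V$, $L$ and $q$ are pulled back from $\PP^1$, and Tsen's theorem contradicts anisotropy.

If $d=3$, then $V=p^*W$ and $L\cdot F=1$. We let $Y$ be the $\PP^2$-bundle $\PP(W)$.

If $d=2$, then $W$ has rank four, and $\PP(V)$ is a divisor of degree one on the fibers of $\PP(W)\times_{\PP^1}S\to\PP(W)$. The map $\Sym^2W^\vee\to p_*\Sym^2V^\vee$ is an isomorphism, since over each point it is a surjection between spaces of dimension ten. As $L$ comes from $\PP^1$, the form $q$ is the restriction of a nowhere zero quadratic form on $W$. We let $Y\subset\PP(W)$ be the corresponding flat quadric surface fibration, so that $X=\PP(V)\cap(Y\times_{\PP^1}S)$.

In both cases $X$ is defined in the $\PP^1$-bundle $Y\times_{\PP^1}S\to Y$ by one equation, linear on the fibers. By Lemma \ref{blowup}, $Y$ is smooth and $X$ is its blow-up along a smooth curve $\Gamma$. Put $\cat P=\pi^*p^*\Db(\PP^1)$. Orlov's formulas and \eqref{quadric} give
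$$\Db(X)=\langle\Db(\Gamma),\Db(\Gamma'),\cat P,\cat P(H)\rangle,$$
where $\Gamma'=\PP^1$ if $d=3$, and $\Gamma'$ is a smooth double cover of $\PP^1$ if $d=2$.

On the other hand, $\Db(S,\kb_0)$ is the complement of $(\cat P(-h),\cat P)$. By \eqref{classes}, $K_X+H+h$ is pulled back from $\PP^1$, so (M1) gives $(\cat P(-h),\cat P)\sim(\cat P,\cat P(H))$. Therefore
$$\Db(S,\kb_0)\simeq\langle\Db(\Gamma),\Db(\Gamma')\rangle.$$
This completes the proof of Theorem \ref{thm3}, and with it that of Theorem \ref{thm2}.\qed

\begin{thebibliography}{99}

\bibitem{AdJ} M. Artin and A. J. de Jong, \emph{Stable orders over surfaces}, unpublished manuscript.

\bibitem{BB} M. Bernardara and M. Bolognesi, \emph{Derived categories and rationality of conic bundles}, Compositio Math. \textbf{149} (2013), 1789--1817; arXiv:1010.2417.

\bibitem{BT} M. Bernardara and G. Tabuada, \emph{From semi-orthogonal decompositions to polarized intermediate Jacobians via Jacobians of noncommutative motives}, arXiv:1305.4687.

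\bibitem{BK} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem{CI} D. Chan and C. Ingalls, \emph{Conic bundles and Clifford algebras}, arXiv:1101.1705.

\bibitem{CK} D. Chan and R. Kulkarni, \emph{Moduli of bundles on exotic del Pezzo orders}, arXiv:0810.0067.

\bibitem{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem{El} G. Elencwajg, \emph{Les fibr\'es uniformes de rang $3$ sur $\PP_2(\CC)$ sont homog\`enes}, Math. Ann. \textbf{231} (1978), 217--227.

\bibitem{Hu} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Ku08} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

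\bibitem{Ku25} A. Kuznetsov, \emph{Spinor modifications of conic bundles and derived categories of 1-nodal Fano threefolds}, arXiv:2502.02082.

\bibitem{Or93} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem{OR} J. C. Ottem and J. V. Rennemo, \emph{A counterexample to the birational Torelli problem for Calabi--Yau threefolds}, arXiv:1706.09952.

\bibitem{Pe} A. Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, arXiv:2004.03163.

\bibitem{Pr} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys \textbf{73} (2018), 375--456; arXiv:1712.05564.

\bibitem{Sa} V. G. Sarkisov, \emph{Birational automorphisms of conic bundles}, Math. USSR-Izv. \textbf{17} (1981), 177--202.

\bibitem{Sh} V. V. Shokurov, \emph{Prym varieties: theory and applications}, Math. USSR-Izv. \textbf{23} (1984), 83--147.

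\end{thebibliography}
\end{document}
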